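\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\pt}[1]{\stackrel{#1}{\frown}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}

\begin{document}

\begin{center}
{\large\textbf{Finite moment theorems for Wigner integrals single out the tetilla law}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small\noindent{\bf Abstract:} Deya and Nourdin proved that the fourth and sixth moments control the convergence of normalized Wigner integrals of a fixed order to the tetilla law. We determine all the symmetric laws of the second Wigner chaos that obey a finite moment theorem in every chaos: up to dilation, they are the free convolution powers of the tetilla law. For these laws three moments suffice even if the order is unbounded, with a rate that does not depend on the order. For every other symmetric law of the second chaos, no finite number of moments suffices in the third chaos. In particular, the finite cumulant criterion of Nourdin and Poly does not extend from double to triple Wigner integrals.}

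\section{Introduction}

The Fourth Moment Theorem of Nualart and Peccati \cite{NuP} reduces the asymptotic normality of normalized multiple Wiener--It\^o integrals to the convergence of one moment. Its free version, for multiple Wigner integrals $I_q(f)$ and the semicircular law, is due to Kemp, Nourdin, Peccati and Speicher \cite{knps}. It was made quantitative in \cite{BC,Ceb}, with constants growing with the order $q$, and extended to certain sums of two integrals in \cite{KM,CL}.

Two non-central analogues are known for integrals of higher order. Nourdin and Peccati \cite{NP} treated the free Poisson laws. Deya and Nourdin \cite{DN} treated the \emph{tetilla law}, that is, the law of $(xy+yx)/\sqrt2$ for free standard semicircular variables $x,y$: in a fixed chaos and at unit variance, convergence of the fourth and sixth moments is enough. Both targets belong to the second Wigner chaos. Nourdin and Poly \cite[Theorem 4.3]{NPo} then showed that finitely many moments suffice for \emph{every} finite-rank target in the second chaos, provided that the approximating integrals also have order two. Under the same restriction, Azmoodeh and Gasbarra \cite{AG} replaced the sixth moment in the tetilla theorem by any higher even moment.

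This suggests a common generalization: does every finite-rank law of the second chaos satisfy a finite moment theorem in every chaos? We show that the answer is no, and we classify the symmetric targets for which it is yes. Limits of integrals of odd order are necessarily symmetric. The non-degenerate symmetric laws of the second chaos are those of
\begin{equation}\label{target}
X=\sum_i\sqrt{c_i}\,(x_iy_i+y_ix_i),
\end{equation}
where $(c_i)$ is a non-empty, finite or summable, sequence of positive numbers and the $x_i,y_i$ are free standard semicircular variables. In the statements below, kernels are real and mirror symmetric, and convergence in law means weak convergence.

\begin{thm}\label{main}
Let $X$ be given by \eqref{target} and let $q$ be a positive multiple of $3$. The following are equivalent.
\begin{enumerate}
\item[(i)] All the $c_i$ are equal.
\item[(ii)] Every sequence $F_n=I_{q_n}(f_n)$, with arbitrary orders $q_n\ge2$, such that $E[F_n^k]\to E[X^k]$ for $k=2,4,6$, converges in law to $X$.
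\item[(iii)] There is an $N$ such that every sequence $F_n=I_q(f_n)$ whose first $N$ moments converge to those of $X$ converges in law to $X$.
\end{enumerate}
\end{thm}

Clearly (ii) implies (iii). The other two implications follow from more precise results. The first removes the fixed-order hypothesis from the theorem of Deya and Nourdin and gives a rate for the Cauchy transforms.

\begin{thm}\label{positive}
Assume that all the $c_i$ are equal. There is a constant $C_X$, depending only on $X$, such that for every $q\ge2$ and every $F=I_q(f)$ with $\delta:=\max_{k=2,4,6}|E[F^k]-E[X^k]|\le1$,
\[
|G_F(z)-G_X(z)|\le C_X\,\delta^{1/4}\qquad\text{whenever }\operatorname{Im}z\ge C_X.
\]
\end{thm}

\begin{thm}\label{negative}
Assume that the $c_i$ are not all equal. Let $q$ be a positive multiple of $3$ and let $N\ge1$. Then the vectors $(E[F^2],E[F^4],\ldots,E[F^{2N}])$, where $F=I_q(f)$ has a symmetric law, cover a neighbourhood of $(E[X^2],\ldots,E[X^{2N}])$ in $\R^N$.
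\end{thm}

The non-central theorems quoted above rest on a moment inequality which is an equality for the target. Theorem \ref{negative} says that the target is an interior point, however many even moments are used. Its proof is the main part of the paper. We do not know whether it holds for orders $q\ge4$ not divisible by $3$. We do not classify non-symmetric targets, and we do not claim that the exponent $1/4$ is optimal.

By keeping the first $N-1$ coordinates in Theorem \ref{negative} and changing the last, we obtain a constant sequence that contradicts (iii). The simplest case is the following, for which ten moments suffice among double integrals by \cite{NPo}.

\begin{cor}
Let $\mathscr T_1,\mathscr T_2$ be free tetilla variables and let $\lambda_1>\lambda_2>0$. For every $N$, some triple Wigner integral has the same first $N$ moments as $\lambda_1\mathscr T_1+\lambda_2\mathscr T_2$ but a different law.
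\end{cor}

Section 2 fixes the notation and computes the $R$-transform of a cubic polynomial. Section 3 proves Theorems \ref{positive} and \ref{negative}. An algebraic lemma is proved in the appendix, Section 4.

\section{Preliminaries}

\subsection{Wigner integrals and free cumulants}
We work in a tracial $W^*$-probability space $(\mathscr A,E)$ carrying a free Brownian motion, and refer to \cite{BS,MS} for background. A real kernel $f\in L^2(\R_+^q)$ is mirror symmetric if it equals $f^*(t_1,\ldots,t_q)=f(t_q,\ldots,t_1)$. The contraction $f\pt{r}g$ integrates the last $r$ variables of $f$ against the first $r$ variables of $g$, in reverse order. The maps $I_q$ are isometries into $L^2(\mathscr A,E)$ with orthogonal ranges, and by \cite[Section 5.3]{BS},
\begin{equation}\label{product}
I_p(f)I_q(g)=\sum_{r=0}^{p\wedge q}I_{p+q-2r}(f\pt{r}g),\qquad \|I_q(f)\|_\infty\le(q+1)\|f\|.
\end{equation}
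We write $G_x(z)=E[(z-x)^{-1}]$ and $R_x(w)=\sum_{m\ge1}\kappa_m(x)w^m$, where the $\kappa_m$ are the free cumulants. For large $z$ and $w=G_x(z)$, one has $R_x(w)=zw-1$.

\subsection{Symmetric laws in the second chaos}
If $f$ is a symmetric kernel with eigenvalues $\lambda_j$, then $\kappa_m(I_2(f))=\sum_j\lambda_j^m$ for $m\ge2$, see \cite{NPo}. Letting $m\to\infty$ through odd values and removing the largest eigenvalues successively, one sees that the law is symmetric exactly when the non-zero eigenvalues come in opposite pairs $\pm\sqrt{c_i}$. This gives \eqref{target}, with
\begin{equation}\label{RX}
R_X(w)=\sum_i\frac{2c_iw^2}{1-c_iw^2}.
\end{equation}

\subsection{The $R$-transform of a cubic polynomial}
Let $H$ be a finite-dimensional Euclidean space with an orthonormal basis $(e_i)$ containing $e_1,e_2$. A \emph{tensor} will be a real trilinear form $T$ on $H$ with $T_{ijk}=T_{kji}$. Let $T_j$ be the symmetric matrix $(T_{ijk})_{i,k}$. For a vector $b$ and a symmetric matrix $\Gamma$, set
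\[
V(b)=T(b,b,b),\quad \la L(b)h,h'\ra=T(b,h,h')+T(b,h',h),\quad \eta(\Gamma)=\sum_jT_j\Gamma T_j .
\]
Symmetric matrices are paired by $\la\Gamma,\Gamma'\ra=\operatorname{Tr}\Gamma\Gamma'$, and $L^*$ is the adjoint of $L$. All pairings are extended bilinearly to complex arguments. Given $\e,C_1,C_2>0$, put $C=C_1e_1e_1^\top+C_2e_2e_2^\top$ and
\begin{equation}\label{poly}
P=\sqrt\e\sum_{i,j,k}T_{ijk}(s_is_js_k-\delta_{ij}s_k-\delta_{jk}s_i)+\sum_{i=1}^2\sqrt{C_i}\,(s_iu_i+u_is_i),
\end{equation}
where the $s_i,u_i$ are free standard semicircular variables. The next result is a form of the matrix equation usually obtained by linearization \cite[Chapter 10]{MS}. We derive it directly.

\begin{prop}\label{cubic}
There are unique power series $\Gamma(t)$ and $B(t)$, with values in the symmetric matrices and in $H$, such that $\Gamma(0)=1$, $B(0)=0$ and
\begin{align}
\Gamma^{-1}&=1-tC-L(B)-\e t\,\eta(\Gamma),\label{D1}\\
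(1-4tC)B&=\e t\,L^*(\Gamma-1)+\nabla V(B).\label{D2}
\end{align}
With $t=w^2$, the series $R_P(w)$ equals
\[
\cR(t;\Gamma,B):=2t\la C,\Gamma\ra+\la L(B),\Gamma-1\ra+\e t\la\eta(\Gamma),\Gamma\ra+\frac4\e\la CB,B\ra+\frac{V(B)}{\e t}.
\]
\end{prop}

\begin{proof}
The equations determine the coefficients recursively, whether we expand in $t$ or in $w$. First take $\e=1$ and replace the second sum in \eqref{poly} by $\sum\Lambda_{ij}(s_is_j-\delta_{ij})$, with $\Lambda$ real symmetric. For large $z$, put $\rho=(z-P)^{-1}$, $w=E[\rho]$ and $\varphi(x)=E[\rho x]/w$, so that $R_P(w)=w\varphi(P)$. Let $b_i=\varphi(s_i)$, $\bar s_i=s_i-b_i$ and $\Gamma_{ij}=\varphi(\bar s_i\bar s_j)$. These are analytic in $w$, with $b=0$ and $\Gamma=1$ at $w=0$. The matrix $\Gamma$ is symmetric, because reversing words preserves $E$ and $P$.

The free difference quotients satisfy the Schwinger--Dyson relation $E[s_ix]=(E\otimes E)(\partial_ix)$, see \cite[Chapter 8]{MS}. Here $\partial_i\rho=(\rho\otimes1)\,\partial_iP\,(1\otimes\rho)$ and
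\[
\partial_iP=1\otimes P_i+P_i^*\otimes1+\sum_{l,m}T_{lim}s_l\otimes s_m,\qquad P_i=\sum_{j,k}T_{ijk}(s_js_k-\delta_{jk})+\sum_j\Lambda_{ij}s_j.
\]
Thus, for polynomials $x,y$ of degree at most one,
\begin{multline*}
\varphi(xs_iy)=(\partial_iy)\varphi(x)+(\partial_ix)\varphi(y)\\
+w\Big(\varphi(y)\varphi(xP_i)+\varphi(P_i^*y)\varphi(x)+\sum_{l,m}T_{lim}\varphi(s_ly)\varphi(xs_m)\Big).
\end{multline*}
The choice $(x,y)=(\bar s_j,\bar s_k)$ gives $\varphi(\bar s_js_i\bar s_k)=w(\Gamma T_i\Gamma)_{jk}$. The choices $(1,\bar s_k)$ and $(1,1)$, and the expansion of $\varphi(P)$, then give
\begin{gather*}
\Gamma=1+w\big(\Lambda+L(b)+w\eta(\Gamma)\big)\Gamma,\qquad b=w\big(2\Lambda b+L^*(\Gamma-1)+\nabla V(b)\big),\\
\varphi(P)=\la\Lambda,\Gamma-1+bb^\top\ra+\la L(b),\Gamma-1\ra+w\la\eta(\Gamma),\Gamma\ra+V(b).
\end{gather*}
Apply this to \eqref{poly} on $H\oplus\R^2$, with $\sqrt\e\,T$ in place of $T$. The matrix $\Lambda$ consists of an off-diagonal block $\Lambda_0$, with $\Lambda_0\Lambda_0^\top=C$, and its transpose. The rows indexed by $u$ read $b_u=2w\Lambda_0^\top b_H$ and $\Gamma_{uH}=w\Lambda_0^\top\Gamma_{HH}$. Substituting these and setting $B=\sqrt\e\,wb_H$ gives the result.
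\end{proof}

We shall use that \eqref{D1}--\eqref{D2} are the critical point equations of
\[
\cS=\log\det\Gamma-\la1-tC,\Gamma\ra+\la L(B),\Gamma-1\ra+\frac{\e t}2\la\eta(\Gamma),\Gamma\ra+\frac{2V(B)-\la(1-4tC)B,B\ra}{2\e t},
\]
and that, identically in $(t,\Gamma,B)$,
\begin{equation}\label{action}
\cR=2t\,\partial_t\cS+\la B,\partial_B\cS\ra .
\end{equation}

\section{Proof of the main results}

\subsection{Sketch of the proof}
For Theorem \ref{positive} we start from the contraction identities of \cite{DN}. The new point is that only a bounded number of the contractions $f\pt{r}f$ matter, whatever $q$ is. This allows us to write down an approximate resolvent of $F$.

For Theorem \ref{negative}, let $q=3d$ and approximate the $s_i$ in \eqref{poly} by integrals of order $d$, and the $u_i$ by integrals of order $2d$. Then $P$ is a limit of integrals of order $q$. (For Wiener chaos, such polynomial descriptions of limits are developed in \cite{HMP}.) At $\e=0$, $P$ is a sum of two dilated tetilla variables, and its $R$-transform has two simple poles in $t$. The cubic term creates higher-order poles at both points. As $\e\to0$, the leading singularities are governed by two local variational problems. We choose $T$ so that these singularities cancel up to any prescribed order, in a non-degenerate way, and apply the implicit function theorem.

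\subsection{Proof of Theorem \ref{positive}}
Let there be $n$ coefficients $c_i$, all equal to $c$. In this subsection, implicit constants depend only on $X$, and $\kappa_m=\kappa_m(F)$. Put
\[
v_r=f\pt{r}f,\quad v_{r,s}=v_r\pt{s}f,\quad h_r=v_{r,q-r},\quad h=\sum_{r=1}^{q-1}h_r,\quad \Theta=\sum_{r,s\ge1,\ r+s<q}\|v_{r,s}\|^2 .
\]
We use two identities of Deya and Nourdin. The first is the expansion of $\|F^3\|_2^2$ combined with \cite[Lemmas 3.2 and 3.4]{DN}, and the second is \cite[Proposition 4.1(3)]{DN}:
\begin{gather}
E[F^6]=5\kappa_2^3+6\kappa_2\kappa_4+\|h\|^2+\Theta+3\sum_{m>q}\Big\|\sum_{r+s=m}v_{r,s}\Big\|^2,\label{six}\\
\|v_{r,s}\|^2=\la v_{q-r,q-s},v_{2q-2r-s,r}\ra\qquad(r+s>q).\label{rotate}
\end{gather}
Here, and below, $s\le q\wedge(2q-2r)$.

\medskip\noindent\emph{Step 1: the contractions.}
For $1\le r<q$, view $f$ as an operator $A$ from its last $r$ variables to its first $q-r$ variables. Then $h_r=AA^*A$ and $\|v_r\|^2=\operatorname{Tr}(AA^*)^2$. Hence $\la h_r,f\ra=\|v_r\|^2$ and $\|h_r\|^2\le\|v_r\|^3$. In particular $\la h,f\ra=\kappa_4$. The term $m=3q/2$ of \eqref{six}, if present, is $3E[F^3]^2$. Therefore
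\[
\|h-cf\|^2+\Theta+3E[F^3]^2\le E[F^6]-5\kappa_2^3-6\kappa_2\kappa_4-2c\kappa_4+c^2\kappa_2=O(\delta),
\]
since the middle expression is a polynomial in the moments of orders $2,4,6$ which vanishes for $X$.

If $s<q\wedge(2q-2r)$, both factors in \eqref{rotate} occur in $\Theta$. For the last value of $s$, either $v_{r,s}$ is the scalar $E[F^3]$, or one factor occurs in $\Theta$ and the other has norm at most $\|f\|^3$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{small}
\sum_{s\ge1,\ s\ne q-r}\|v_{r,s}\|^2=O(\delta^{1/2})\qquad(1\le r<q).
\end{equation}

For $r<r'$, write $h_r$ as an operator acting on the last $r$ variables of $f$, and $h_{r'}$ as an operator acting on the first $q-r'$ variables of $f$. These groups of variables are disjoint, and Fubini's theorem gives $\la h_r,h_{r'}\ra=\|v_{q-r',r}\|^2$. So the cross terms in $\|h\|^2$ are non-negative, with sum at most $2\Theta$.

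Let $J=\{1\le r<q:\|v_r\|>c/2\}$, so that $|J|\le4\kappa_4/c^2=O(1)$. Let $\alpha^2$ and $h'$ be the sums of $\|v_r\|^2$ and of $h_r$ over the other $r\in\{1,\ldots,q-1\}$. Both $\|h'\|^2$ and $\la h',h\ra$ are at most $c\alpha^2/2+2\Theta$. Consequently
\[
c\alpha^2=\la h',cf\ra\le c\alpha^2/2+2\Theta+(c\alpha^2/2+2\Theta)^{1/2}\|h-cf\|,
\]
which gives
\begin{equation}\label{few}
\alpha=O(\delta^{1/2}),\qquad\Big\|\sum_{r\in J}h_r-cf\Big\|=O(\delta^{1/2}).
\end{equation}

\medskip\noindent\emph{Step 2: an approximate resolvent.}
For a sum $\xi=\sum_m\xi_m$ of kernels of orders $m\ge0$, put $I(\xi)=\sum I_m(\xi_m)$ and $|\xi|=\sum\|\xi_m\|$. This norm is submultiplicative for $\otimes$, and $v=\sum_{r\in J}v_r$ satisfies $|v|=O(1)$. By \eqref{product},
\[
I(\xi\otimes v_r)F=\sum_{0\le s\le q,\ s<2q-2r}I(\xi\otimes v_{r,s})+\mathbf 1_{\{2r\ge q\}}\,I(\xi)I(v_{r,2q-2r}).
\]
Together with \eqref{product}, \eqref{small} and \eqref{few}, this yields, with errors measured in $L^1(\mathscr A,E)$,
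\begin{align*}
I(\xi\otimes v)F&=I(\xi\otimes v\otimes f)+cI(\xi\otimes f)+O(\delta^{1/4}|\xi|),\\
I(\xi\otimes f)F&=I(\xi\otimes f\otimes f)+I(\xi\otimes v)+2nc\,I(\xi)+O(\delta^{1/2}|\xi|).
\end{align*}
Let $w=G_X(z)$ and $k=w(f+wv)/(1-cw^2)$. If $\operatorname{Im}z$ is large, then $|k|\le1/2$, and $\psi=\sum_{m\ge0}k^{\otimes m}=1+\psi\otimes k$ satisfies $|\psi|\le2$. Taking $\xi=\psi$ and using \eqref{RX}, we get
\[
I(\psi)F=\frac{I(\psi\otimes k)}w+\frac{2ncw}{1-cw^2}I(\psi)+O(\delta^{1/4})=zI(\psi)-\frac1w+O(\delta^{1/4}).
\]
Multiply on the right by $w(z-F)^{-1}$ and apply $E$. Since $E[I(\psi)]=1$, this gives $G_F(z)=w+O(\delta^{1/4})$. \qed

\medskip
Convergence of Cauchy transforms on a half-plane to that of a probability measure implies weak convergence. So (i) implies (ii) in Theorem \ref{main}.

\subsection{Two local problems}\label{s:local}
From now on $c_1>c_2>0$ and $K\ge3$ are fixed. The space $H$ contains orthonormal vectors $e_0,e_1,e_2$. Let $Y=\operatorname{span}(e_1,e_2)$ and $Z=Y^\perp$, with orthogonal projections $P_Y,P_Z$. For $i=1,2$, set
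\begin{gather*}
C_0=c_1e_1e_1^\top+c_2e_2e_2^\top,\qquad A_i=1-4C_0/c_i,\qquad A_i'=1-C_0/c_i,\\
p=e_0+2e_1+e_2,\qquad p_1=p,\qquad p_2=-p.
\end{gather*}
Call a tensor \emph{admissible} if, for all $x,x'\in Z$,
\[
T(x,\cdot,x')=0\quad\text{and}\quad T(x,e_1,e_1)+T(x,e_2,e_2)=0.
\]
Call it \emph{normalized} if in addition $P_YL^*(e_ie_i^\top)=P_YA_ip_i$ for $i=1,2$. For such a tensor, consider
\[
S_i(z;b,\xi)=V(b)+z\la L(b)\xi,\xi\ra+\frac{z^2}2|T(\xi,\cdot,\xi)|^2-\frac12\la A_ib,b\ra-z\la A_i'\xi,\xi\ra .
\]
With $M_i=A_i'-L(b)-z\eta(\xi\xi^\top)$, its derivatives are
\begin{equation}\label{grad}
\partial_bS_i=\nabla V(b)+zL^*(\xi\xi^\top)-A_ib,\quad \partial_\xi S_i=-2zM_i\xi,\quad \partial_zS_i=-\la M_i\xi,\xi\ra.
\end{equation}
We look for formal series $b(z),\xi(z)$ such that
\[
b(0)=0,\quad\xi(0)=e_i,\quad\la\xi,e_i\ra=1,\quad\partial_bS_i=0,\quad M_i\xi\text{ is a multiple of }e_i.
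\]
The matrix $A_1$ vanishes on $e_2$ when $c_1=4c_2$. To cover this case, for $i=1$ we always drop the $e_2$-component of $\partial_bS_1=0$ and prescribe instead $\la b,e_2\ra=z+\theta(z)$, with $\theta\in\cJ:=\operatorname{span}(z^2,\ldots,z^K)$. The series are then determined recursively, since $A_2$ is invertible, $A_1$ is invertible on $e_2^\perp$, and $A_i'$ is invertible on $e_i^\perp$.

Let $U_i(z)$ be the value of $S_i$ on this solution, and let $\Psi(z)=\la\partial_bS_1,e_2\ra$ be the dropped component. All three series are $O(z^2)$. Truncating them after $z^K$ defines a polynomial map
\[
\cF(T,\theta)=(U_1,U_2,\Psi)\in\cJ^3
\]
on the affine space of pairs with $T$ normalized. A \emph{regular zero} of a map is a zero at which its differential is onto. The following lemma is proved in the appendix.

\begin{lemma}\label{key}
If $\dim H$ is suitably chosen, then $\cF$ has a regular zero.
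\end{lemma}

\subsection{Proof of Theorem \ref{negative}}
Relabel the $c_i$ so that $c_1>c_2$. We may assume $N\ge2$. Take $K=N+1$ and $H$ as in Lemma \ref{key}. For $a\in\R^N$, put
\[
\cR_a(t)=\sum_{i=1}^2\frac{2c_it}{1-c_it}+\sum_{k=1}^Na_k\frac{\e^kt^k}{(1-c_1t)^{k+1}}.
\]
In Steps 1--4 we construct $T$ and $C$, depending continuously on small $(\e,a)$, such that the polynomial \eqref{poly} satisfies
\begin{equation}\label{goal}
\kappa_{2k}(P)=[t^k]\,\cR_a+O(\e^K),\qquad1\le k\le N,
\end{equation}
uniformly in $a$.

\medskip\noindent\emph{Step 1: eliminating the variables in $Z$.}
Let $T$ be admissible. Then $L^*1\in Y$, and if $\Gamma'$ is supported on $Z$, then $L^*\Gamma'\in Y$ and $\eta(\Gamma')$ is supported on $Y$.

Given a small symmetric matrix $g$ on $Y$ and a small $B_Y\in Y$, define $\Xi:Y\to H$ and $B\in H$ by $P_Y\Xi=1$, $P_YB=B_Y$ and
\begin{equation}\label{elim}
P_Z\Xi=P_Z\Sigma\,\Xi,\qquad P_ZB=P_Z\big(L^*G+\nabla V(B)\big),
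\end{equation}
where $G=\Xi g\Xi^\top$ and $\Sigma=L(B)+\eta(G)$. At the origin, the Jacobian in $(P_Z\Xi,P_ZB)$ is triangular with unit diagonal. So $\Xi$ and $B$ are convergent power series in $(g,B_Y)$, with coefficients polynomial in $T$. Let $\Gamma'$ be the inverse of $1-P_Z\Sigma P_Z$ on $Z$, extended by zero, and put
\begin{align*}
\Gamma&=G/(\e t)+\Gamma',\\
Q&=t^{-1}(1-P_Y\Sigma\,\Xi)-C-\e\eta(\Gamma')\qquad\text{(a matrix on $Y$)},\\
\cE&=t^{-1}P_Y\big(B-L^*G-\nabla V(B)\big)-4CB-\e L^*(\Gamma'-1)\in Y.
\end{align*}
If $M$ denotes the right-hand side of \eqref{D1}, then $M\Xi=tQ$. In particular $Q=\Xi^\top M\Xi/t$ is symmetric. The Schur complement formula and direct substitution give
\begin{gather}
\partial_\Gamma\cS=\Gamma^{-1}-M=t(\e g^{-1}-Q)\oplus0,\qquad\partial_B\cS=-\cE/\e,\label{defect}\\
\e\cR=2\la C,g\ra+4\la CB,B\ra+\frac{\la\Sigma,G\ra+V(B)}t+\e\la L(B),\Gamma'-1\ra+2\e\la\eta(G),\Gamma'\ra.\label{eR}
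\end{gather}

\medskip\noindent\emph{Step 2: a finite system.}
The functions $z_i=\e t/(1-c_it)$ satisfy
\begin{equation}\label{rules}
z_1z_2=\e\,\frac{z_1-z_2}{c_1-c_2},\qquad\frac{z_i}t=c_iz_i+\e,
\end{equation}
and $\e\cR_a=2c_1z_1+2c_2z_2+(\e+c_1z_1)\sum_ka_kz_1^k$. Take for $g$ and $B_Y$ linear combinations of the $z_i^k$, with $i=1,2$ and $1\le k\le K$. We require the coefficient of $z_i$ in $B_Y$ to be $P_Yp_i$. If $\gamma^i$ is the coefficient of $z_i$ in $g$, we require the diagonal entries of $\gamma^1+\gamma^2$ to be $1$. The unknowns are the remaining coefficients, the numbers $C_1,C_2$, and the admissible tensor $T$.

Consider the five expressions
\begin{equation}\label{five}
(Qg)_{11}-\e,\quad(Qg)_{22}-\e,\quad(Qg)_{21}-(Qg)_{12},\quad\cE,\quad\e\cR-\e\cR_a.
\end{equation}
Each has the form $t^{-1}\Phi_0+\Phi_1$, where $\Phi_0,\Phi_1$ are convergent power series in $(z_1,z_2)$ and $\Phi_0(0)=0$. Discard the monomials of total degree greater than $K$. This does not change the value at $t=0$, and the error is $O(\e^{K+1})$ on compact subsets of $\mathbb C\setminus\{1/c_1,1/c_2\}$, locally uniformly in the unknowns. By \eqref{rules}, what remains is the value at $t=0$ plus a linear combination of the $z_i^k$, $1\le k\le K$. Its coefficients are polynomials in $\e$, $a$ and the unknowns.

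Our system requires all these coefficients of the $z_i^k$ to vanish, \emph{except} those of $z_1$ and $z_2$ in the last expression, which we call $\delta_1$ and $\delta_2$.

\medskip\noindent\emph{Step 3: a regular zero at $(\e,a)=(0,0)$.}
At $\e=0$, the rules \eqref{rules} amount to restricting the power series to each $z_i$-axis and replacing $1/t$ by $c_i$ there. On that axis we write $z=z_i$ and work modulo $z^{K+1}$.

The ten equations of order one are
\[
(c_i-C_k)\gamma^i_{kk}=0,\qquad(C_1-C_2)\gamma^i_{12}=0,\qquad P_Y\big((c_i-4C)p_i-c_iL^*\gamma^i\big)=0.
\]
They hold whenever $C=C_0$, $\gamma^i=e_ie_i^\top$ and $T$ is normalized. There, their Jacobian in $C_1,C_2$, the four free entries of $(\gamma^1,\gamma^2)$ and the four numbers $T(e_k,e_i,e_i)$ is triangular and invertible. We may therefore fix these values and study the equations of orders $2,\ldots,K$. Note that $\delta_1=\delta_2=0$ at these values.

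On the $i$th axis, \eqref{eR} equals $2c_iz+O(z^2)$. Composing $(g,B_Y)$ with a substitution $z\mapsto z+O(z^2)$ composes \eqref{eR}, and the first four expressions in \eqref{five}, with the same substitution. This preserves the regular zeros of those four expressions. It can also turn \eqref{eR} into $2c_iz$, and an infinitesimal substitution varies its higher coefficients arbitrarily. So it suffices to find a regular zero of the first four expressions, with $g_{ii}=z$ on the $i$th axis.

Let $\{i,j\}=\{1,2\}$. Write $g_{ij}=z\zeta$ and $g_{jj}=z\zeta^2+\Delta$, with $\zeta=O(z)$ and $\Delta=O(z^2)$, and put $r=zQ(e_i+\zeta e_j)$. Then
\[
(Qg)_{ii}=r_i,\quad(Qg)_{jj}=\zeta r_j+Q_{jj}\Delta,\quad(Qg)_{ji}-(Qg)_{ij}=r_j-\zeta r_i-Q_{ij}\Delta.
\]
Since $Q_{jj}(0)=c_i-c_j\ne0$, these are invertible combinations of $r_i,r_j,\Delta$. When $\Delta=0$, we have $G=z\xi\xi^\top$ with $\xi=\Xi(e_i+\zeta e_j)$. Taking $b=B$ and comparing \eqref{elim} with \eqref{grad}, we find
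\[
r=c_izM_i\xi,\qquad\cE=-c_i\,\partial_bS_i .
\]
The equations $r_j=0$ and $\cE=0$, apart from the $e_2$-component of $\cE$ on the first axis, are thus the recursively solvable equations of Section \ref{s:local}. Once they are solved, only $r_i=0$ on the $i$th axis and $\Psi=0$ remain. By \eqref{grad},
\[
zU_1'=-r_1/c_1+z(1+\theta')\Psi,\qquad zU_2'=-r_2/c_2 .
\]
So the remaining equations are invertible combinations of those of $\cF=0$, and Lemma \ref{key} provides a regular zero.

By the implicit function theorem, the system of Step 2 has a solution depending smoothly on $(\e,a)$ near $(0,0)$. We use this solution from now on, with $\e>0$.

\medskip\noindent\emph{Step 4: the cumulants of $P$.}
Fix small circles around $0$, $1/c_1$ and $1/c_2$. On them, $g/\e$ tends to $\operatorname{diag}\big(t/(1-c_1t),\,t/(1-c_2t)\big)$ as $(\e,a)\to0$. Hence $g^{-1}$ and $(g_{11}-g_{22})^{-1}$ are $O(1/\e)$, while $\Gamma$, $B/\e$ and their derivatives in $t$ are bounded.

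The first three expressions in \eqref{five} vanish at $t=0$, so they are $O(\e^{K+1})$. The symmetry of $gQg$ then gives $(g_{11}-g_{22})(Qg)_{12}=O(\e^{K+2})$. Thus $Qg=\e+O(\e^{K+1})$ on the circles, and also at $t=0$ by the maximum principle. Since $p_1+p_2=0$, we have $\cE(0)=P_YL^*\big(\e P_Y-(Qg)(0)\big)$. Therefore $\cE=O(\e^{K+1})$ as well. By \eqref{defect},
\begin{equation}\label{almost}
\partial_\Gamma\cS=O(\e^K),\qquad\partial_B\cS=O(\e^K)
\end{equation}
on the circles. The last expression in \eqref{five} vanishes at $t=0$, so
\begin{equation}\label{withdelta}
\cR=\cR_a+\sum_{i=1}^2\frac{\delta_it}{1-c_it}+O(\e^K).
\end{equation}

By \eqref{action} and \eqref{almost}, the total derivative of $\cS$ in $t$ is $\cR/(2t)+O(\e^K)$. Every term of $\cS$ is single-valued on the circles, except $\log\det\Gamma$. Integrate around $1/c_i$. The terms containing $a$ have no residue, so $-1-\delta_i/(2c_i)$ lies within $O(\e^K)$ of an integer. As $\delta_i\to0$ when $(\e,a)\to0$, we conclude that $\delta_i=O(\e^K)$.

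Finally, $\Gamma$ and $B/\e$ are holomorphic and bounded inside the circle around $0$, and $B(0)=0$. By \eqref{almost} and Cauchy's estimates, the Taylor coefficients of $(\Gamma,B)$ satisfy the recursion of Proposition \ref{cubic} up to $O(\e^K)$. By induction, each coefficient differs by $O(\e^K)$ from that of the exact solution. Since the coefficients of $B$ are $O(\e)$, the same holds for $\cR$. Now \eqref{withdelta} gives \eqref{goal}.

\medskip\noindent\emph{Step 5: from $P$ to a Wigner integral.}
Write $q=3d$. For $l\ge2$, consider kernels of order $l$ of the form $(2n)^{-1/2}\sum_{m=1}^n(h_m+h_m^*)$, where each $h_m$ is a tensor product of $l$ functions. For $l=1$, take a single function. All the functions are drawn without repetition from one orthonormal family of $L^2(\R_+)$. These kernels are mirror symmetric and have norm one, and their contractions with themselves of orders $1,\ldots,l-1$ have norm $(2n)^{-1/2}$. Their integrals are free, and they converge to standard semicircular variables as $n\to\infty$ by \cite[Theorem 1.3]{knps}.

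Choose such kernels $k_i$ of order $d$ for the $s_i$, and $k_1',k_2'$ of order $2d$ for $u_1,u_2$. For each remaining coefficient $c_i$ of $X$, $i\ge3$, choose further kernels $\tilde k_i,k_i'$ of orders $d,2d$. Let $F_n$ be the integral of order $q$ with kernel
\[
\sqrt\e\sum_{i,j,l}T_{ijl}\,k_i\otimes k_j\otimes k_l+\sum_{i=1}^2\sqrt{C_i}\,(k_i\otimes k_i'+k_i'\otimes k_i)+\sum_{i\ge3}\sqrt{c_i}\,(\tilde k_i\otimes k_i'+k_i'\otimes\tilde k_i).
\]
This kernel is real and mirror symmetric. Sign changes in the orthonormal family negate all the $k_i,\tilde k_i$ and fix the $k_i'$, so $F_n$ has a symmetric law. By \eqref{product} and the additivity of free cumulants,
\[
\kappa_{2k}(F_n)\longrightarrow\kappa_{2k}(P)+2\sum_{i\ge3}c_i^k,
\]
uniformly for bounded $(T,C)$.

The functions $\e^kt^k/(1-c_1t)^{k+1}$, $1\le k\le N$, form a basis of $t\R[t]$ modulo $t^{N+1}$. Let $\Pi(a)\in\R^N$ be the coordinates of $\sum_{k\le N}(\kappa_{2k}(F_n)-\kappa_{2k}(X))t^k$ in this basis. Since $K=N+1$, \eqref{goal} shows that $\Pi(a)$ tends to $a+O(\e)$ as $n\to\infty$, uniformly on a fixed small ball $|a|\le\varrho$. Choose $\e$ small, and then $n$ large, so that $|\Pi(a)-a|\le\varrho/2$ on this ball. The map $\Pi$ is continuous, so by Brouwer's theorem its image contains the ball of radius $\varrho/2$. The even cumulants of $F_n$ up to order $2N$ thus cover a neighbourhood of those of $X$. The triangular relation between moments and cumulants concludes the proof. \qed

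\section{Appendix: Proof of Lemma \ref{key}}

We build a zero of $\cF$ and compute first and second variations there. The last step is a standard second-order open mapping argument, as in \cite[Chapter 20]{AS}. Write
\[
[h,h',h'']=h\otimes h'\otimes h''+h''\otimes h'\otimes h,\qquad b_h=\la b,h\ra,\qquad\xi_h=\la\xi,h\ra .
\]
As before, $\{i,j\}=\{1,2\}$.

\medskip\noindent\emph{Step 1: an exact zero.}
Let $H_0$ have the orthonormal basis $e_0,e_1,e_2,e_1',e_2'$, and put
\[
m_1=-3e_1+\nu_1e_1',\quad m_2=\tfrac32e_2+\nu_2e_2',\qquad\nu_1=\sqrt{1+\frac{4c_2}{c_1}},\quad\nu_2=\sqrt{\frac{16c_1}{c_2}-\frac{17}4}.
\]
Then $\nu_i>0$, $2\la m_i,e_i\ra=\la A_ip_i,e_i\ra$ and $|m_i|^2=-\la A_ip,p\ra$. Let $\mathcal M$ be the affine space of admissible tensors on $H_0$ such that
\begin{equation}\label{M}
2T(\cdot,e_i,e_i)=A_ip_i,\qquad T(e_i,\cdot,e_i)=m_i\qquad(i=1,2).
\end{equation}
These conditions consistently prescribe the entries in which $e_1$ or $e_2$ occurs at least twice. Setting the other entries to zero gives an admissible tensor, because $p_1+p_2=0$. So $\mathcal M$ is non-empty, and its elements are normalized.

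For $T\in\mathcal M$, let $d_i=L(p_i)e_i+\eta(e_ie_i^\top)e_i$, that is,
\[
\la d_i,h\ra=T(p_i,h,e_i)+T(p_i,e_i,h)+T(h,m_i,e_i).
\]
We have $\la d_i,e_i\ra=\la A_ip,p\ra+|m_i|^2=0$. We claim that the affine map
\begin{equation}\label{onto}
\mathcal M\to H_0\oplus e_1^\perp\oplus e_2^\perp,\qquad T\mapsto(\nabla V(p),d_1,d_2),
\end{equation}
is onto. Adding $[e_k',e_0,e_1]$ to $T$ changes only $\nabla V(p)$, by $4e_k'$. Adding $[e_k',e_i',e_i]$ changes only $d_i$, by $\nu_ie_k'$. We may therefore ignore all components along $e_1',e_2'$. For $h\in\{e_0,e_j\}$, adding $[h,e_i',e_i]$ then changes only $d_i$, by $\nu_ih$. Finally, $[e_1,e_0,e_2]$, $[e_1,e_0,e_0]$ and $[e_2,e_0,e_0]$ change $\nabla V(p)$ by $(4,2,4)$, $(8,2,0)$ and $(4,0,2)$ in the basis $e_0,e_1,e_2$. These vectors are independent, which proves the claim.

Choose $T\in\mathcal M$ mapped to zero by \eqref{onto}. By \eqref{grad}, both local problems have the exact critical point
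\begin{equation}\label{line}
b=zp_i,\qquad\xi=e_i,
\end{equation}
at which $S_i=z^3V(p_i)+\frac{z^2}2(\la A_ip,p\ra+|m_i|^2)=0$. Hence $\cF(T,0)=0$.

We now attach finitely many \emph{auxiliary pairs}, whose parameters will be chosen in Step 4. A pair with parameters $i\in\{1,2\}$, $\lambda>0$ and $\vartheta\in[0,\pi]$ consists of two new orthonormal vectors $x,y\in Z$, together with the addition to $T$ of
\[
-\frac{\lambda}{4\la p_i,e_j\ra}\big(2[x,x,e_j]+[y,y,e_j]\big)+\frac{\mu}{\la\phi,e_i\ra}[y,x,\phi],
\]
where $\phi=e_1-2e_2\perp p$ and $\mu^2=\lambda(1+\cos\vartheta)$. Let $H$ and $T_*$ be the resulting space and tensor. The tensor $T_*$ is normalized. Each added term contains two new vectors, so \eqref{line} is still critical and $\cF(T_*,0)=0$.

\medskip\noindent\emph{Step 2: first variations.}
We show that the image of $d\cF$ at $(T_*,0)$ contains
\[
W=(0\oplus0\oplus\cJ)+\operatorname{span}\{(z^2,0,0),\ (0,z^2,0),\ (z^3,-z^3,0)\}.
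\]
Since \eqref{line} is critical, the first variation of $U_i$ is that of $S_i$ evaluated at \eqref{line}.

A variation $\dot\theta$ leaves $U_1,U_2$ unchanged to first order. Eliminating the other variables from the Hessian of $S_1$ gives $\dot\Psi=\big(4c_2/c_1-1+\beta z+O(z^2)\big)\dot\theta$, where
\[
\beta=\partial_{e_2}^2V(p)+2\la(A_1')^{-1}h,h\ra
\]
and $h$ is the projection of $L(e_2)e_1$ on $e_1^\perp$. The matrix $A_1'$ is positive on $e_1^\perp$, and \eqref{M} gives $\partial_{e_2}^2V(p)=32c_1/c_2-1$. Hence $\beta>0$. Whether or not $c_1=4c_2$, the image thus contains $(0,0,z^k)$ for $3\le k\le K$.

Next, vary $T$ in a direction parallel to $\mathcal M$ whose image under the linear part of \eqref{onto} is $(h,0,0)$, where $h\in H_0$ is now arbitrary. Then
\[
\dot U_i=\tfrac13\la h,p_i\ra z^3,\qquad\dot\Psi=\la h,e_2\ra z^2+O(z^3).
\]
The choice $h=e_2-e_0$ completes $0\oplus0\oplus\cJ$, and $h=e_0$ then gives $(z^3,-z^3,0)$. Lastly, the direction $e_i\otimes e_i'\otimes e_i$ gives $\dot U_i=\nu_iz^2$ and $\dot U_j=0$.

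\medskip\noindent\emph{Step 3: second variations.}
Let $T^{(0)}$ be a direction parallel to $\mathcal M$ with image $(0,0,e_1)$ under the linear part of \eqref{onto}. Along $T_*+\ell T^{(0)}$, the point \eqref{line} stays critical for $i=1$, and $U_1=\Psi=0$. For $i=2$, the value of $S_2$ at \eqref{line} stays zero, and its gradient there is $2\ell z^2e_1$ in $\xi$ and zero in $b$. So $d\cF(T^{(0)})=0$, and the solution is $\xi=e_2+\ell z(A_2')^{-1}e_1+O(z^2)$, $b=zp_2+O(z^2)$. This gives
\begin{equation}\label{neg}
U_2=\frac{\ell^2z^3}{1-c_1/c_2}+O(z^4).
\end{equation}
The leading coefficient is negative, because $c_1>c_2$.

To an auxiliary pair $(x,y)$ with parameters $(i,\lambda,\vartheta)$ we associate the direction $[x,e_i',e_i]$. The reflection $(x,y)\mapsto(-x,-y)$ reverses this direction, and it fixes $T_*$, $T^{(0)}$ and the directions of the other pairs. Hence $d\cF$ vanishes on this direction, and so do the mixed second derivatives between it and the other directions just listed.

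Along $T_*+\ell[x,e_i',e_i]$, the point \eqref{line} stays critical for $S_j$, so $U_j=0$. In the expansion of $S_i$ at \eqref{line}, the only new term of degree at most one is $2\ell\nu_iz^2\xi_x$. At \eqref{line} we have $\xi_{e_j}=0$ and $b_\phi=0$. Therefore, at $\ell=0$, the only quadratic terms containing $\xi_x$ or $b_y$ are
\[
-(1+\lambda z)\big(z\xi_x^2+\tfrac12b_y^2\big)+2\mu z\,b_y\xi_x .
\]
Adding $2\ell\nu_iz^2\xi_x$ and taking the critical value, we find that the coefficient of $\ell^2$ in $U_i$ is
\begin{equation}\label{dirichlet}
\frac{\nu_i^2z^3(1+\lambda z)}{1-2\lambda z\cos\vartheta+\lambda^2z^2}=\nu_i^2\sum_{k\ge0}D_k(\vartheta)\lambda^kz^{k+3},
\end{equation}
where $D_k(\vartheta)=1+2\sum_{l=1}^k\cos l\vartheta$ is the Dirichlet kernel.

\medskip\noindent\emph{Step 4: conclusion.}
Modulo $W$, each of these second variations is independent of the other pairs attached. We claim that, as $(i,\lambda,\vartheta)$ varies, they generate $\cJ^3/W$ as a convex cone. Otherwise some non-zero linear form on $\cJ^3/W$ is non-negative on all of them. It can be written as $\sum_i\sum_{k=0}^{K-3}\omega_{i,k}[z^{k+3}]U_i$, with $\omega_{1,0}=\omega_{2,0}$. By \eqref{dirichlet},
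\[
\sum_k\omega_{i,k}D_k(\vartheta)\lambda^k\ge0\qquad\text{for all }i,\lambda,\vartheta.
\]
For $k\ge1$, the kernel $D_k$ takes both signs. Letting $\lambda\to\infty$ shows that $\omega_{i,k}=0$ for $k\ge1$, and then $\omega_{i,0}\ge0$. But \eqref{neg} gives $\omega_{2,0}\le0$, so the form is zero. This proves the claim.

Finitely many of these second variations already generate the cone. Attach the corresponding pairs. Let $T^{(0)},\ldots,T^{(m)}$ be the directions of Step 3, and let $\sigma_k$ be the coefficient of $\ell^2$ in $\cF(T_*+\ell T^{(k)},0)$. For a tangent vector $u$ of the space of pairs $(T,\theta)$, the map
\[
(\ell_0,\ldots,\ell_m,u)\mapsto\tau^{-2}\cF\Big(\big(T_*+\tau\textstyle\sum_k\ell_kT^{(k)},\,0\big)+\tau^2u\Big)
\]
extends polynomially to $\tau=0$, where it equals $\sum_k\ell_k^2\sigma_k+d\cF(u)$. The $\sigma_k$ generate $\cJ^3/W$ as a cone, and $W$ lies in the image of $d\cF$. So this limit map has a zero with all $\ell_k>0$, and that zero is regular. It persists for small $\tau\ne0$ by the implicit function theorem, which gives a regular zero of $\cF$. \qed

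\end{document}
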